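# On Coherence for Boolean Categories with and without Contractibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean category provides equations between classical proofs, and a coherence theorem would say that these equations identify two proofs exactly when they have the same graph. Straßburger introduced a hierarchy of such categories, based on \*-autonomous categories with a medial map, and asked whether his equations suffice or what could be missing. We show that the answer turns on the counting of paths. If a finite set of equations contains the axioms of B4-categories and respects the difference between no path, one path and many paths in the flow of a proof, then coherence fails and identity of proofs is PSPACE-hard. On the other hand, adding the contractibility axiom, which erases a loop, is enough for coherence. The free contractible B4-category is a non-idempotent category of proof nets, and its word problem is equivalent to graph isomorphism. Adding weak flatness gives exactly the extended proof nets.

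## 1. Introduction

There are two common ways of saying that two proofs are the same. One can list equations between derivations, or one can draw a graph that traces the atoms through each derivation and compare the graphs. For unit-free multiplicative linear logic the two ways agree [BCST96]. This paper asks when they agree for classical logic.

A Cartesian closed category with an involutive negation is a preorder, so an equational theory of classical proofs has to give something up. Došen and Petrić [DP04] obtain a coherence theorem by giving up the \*-autonomous duality. Führmann and Pym [FP07] keep the duality and model cut reduction by an order. Lamarche and Straßburger [LS05] describe their proof nets as a free Boolean category, but they assume *graphicality*, which says that a proof is determined by its graph. In all three settings the sum of proofs is idempotent, so the number of uses of an axiom is forgotten.

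Straßburger [Str07] and Lamarche [Lam07] proposed axioms that avoid this loss. They are built around the medial rule of the deep inference system SKS [BT01]. The open problem of [Str07, §7] asks whether the free category on such a set of equations is graphical, and hence whether equations are still missing. Coherence results for medial without switch and negation are in [DP12]. The graphs in question are essentially the atomic flows of [GG08].

We give two answers, for theories that contain the axioms of the B4-categories of [Str07].

1. **No finite theory that counts paths is coherent** (Theorem 4.8). Suppose that the two sides of each axiom have the same number of paths between any two atom occurrences, counted only as none, one or many. Then the free category is not graphical, and its word problem is PSPACE-hard. This covers the B4- and B5-categories of [Str07], their flat versions, and every attempt to complete them by finitely many equations of the same kind.

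2. **Contractibility alone gives coherence** (Theorem 5.6). The free contractible B4-category is a category of proof nets. The free weakly flat and contractible one is the category of extended proof nets of [Str07, §9]. Neither is idempotent, and in both, identity of proofs is polynomially equivalent to graph isomorphism.

### Where the methods come from

Reconfiguration problems were first used to bound the complexity of proof identity by Heijltjes and Houston [HH16]. Their result concerns multiplicative linear logic and rests on the behaviour of the units. Our formulae contain no units, and our argument has to survive cut, contraction and an unknown list of further equations. It combines a count of connectives, in the spirit of [FR94], with the substitution of constants along a flow, as in [GG08, Das13]. The positive result uses a decomposition of derivations of the kind studied in [Brü03]. Its main new step is to turn a whole proof into loops, which contractibility then erases.

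### Outline of the paper

Section 2 fixes the syntax and recalls what we need from [Str07]. Section 3 describes the category in which mix is inverted, and shows how to add a superfluous link to a proof. Sections 4 and 5 prove the two theorems and are independent of each other. Section 6 combines them.

## 2. What is a theory of Boolean proofs?

Formulae are built by $\wedge$ and $\vee$ from the constants $\mathbf t,\mathbf f$ and from literals $a,\bar a$ over an infinite set of atoms. Negation is defined by the de Morgan laws. A *derivation* is a sequence of formulae, each obtained from the previous one by applying a rule to a subformula. A *proof* is a derivation starting from $\mathbf t$.

The rules are the *coherence isomorphisms* (identity, associativity, commutativity and units, for both connectives and in both directions), together with

$$\mathsf s:(A\vee B)\wedge C\to A\vee(B\wedge C),\qquad \mathsf m:(A\wedge B)\vee(C\wedge D)\to(A\vee C)\wedge(B\vee D),$$

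$$\mathsf i_A:\mathbf t\to\bar A\vee A,\qquad \mathsf c_A:A\wedge\bar A\to\mathbf f,$$

$$\Delta_u:u\to u\wedge u,\qquad \Pi_u:u\to\mathbf t,\qquad \nabla_u:u\vee u\to u,\qquad \amalg_u:\mathbf f\to u,$$

where $u$ is a literal or a constant. We usually suppress coherence isomorphisms. For compound formulae we use the abbreviations

$$\begin{aligned}\Delta_{A\wedge B}&=\Delta_A\wedge\Delta_B,&\Delta_{A\vee B}&=\mathsf m\circ(\Delta_A\vee\Delta_B),\\ \Pi_{A\wedge B}&=\Pi_A\wedge\Pi_B,&\Pi_{A\vee B}&=\nabla_{\mathbf t}\circ(\Pi_A\vee\Pi_B)\end{aligned}\tag{1}$$

and their duals.

**2.1. Definition** [Str07]. A *B4-category* is a \*-autonomous category with a cocommutative comonoid $(\Delta_A,\Pi_A)$ on every object, the dual monoids $(\nabla_A,\amalg_A)$, and a natural self-dual map $\mathsf m$. One requires (1), the equation $\Pi_{\mathbf t}=1$, compatibility of $\mathsf m$ with the symmetry and associativity of $\wedge$, and

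$$\mathsf m_{A,B,C,D\wedge E}\circ\mathsf s=((A\vee C)\wedge\mathsf s)\circ(\mathsf m_{A,B,C,D}\wedge E).\tag{2}$$

It is *weakly flat* if every $\Pi_A$ is a monoid morphism, and *flat* if every $\Delta_A$ is one as well. It is *contractible* if

$$A\wedge\bar A\xrightarrow{\mathsf i}A\wedge(\bar A\vee A)\wedge\bar A\xrightarrow{\mathsf s,\mathsf s}(A\wedge\bar A)\vee(A\wedge\bar A)\xrightarrow{\nabla}A\wedge\bar A\xrightarrow{\mathsf c}\mathbf f\tag{3}$$

equals $\mathsf c_A$. This is the dual of the form given in [Str07]. A *B5-category* obeys three more equations between composites of switch, medial and mix. We only need to know that both sides of each connect the same occurrences of variables.

We use the following facts about B4-categories [Str07, §§4, 5, 7].

- **(F1)** The maps $\Pi_{\mathbf f}$ and $\amalg_{\mathbf t}$ are the same map $e:\mathbf f\to\mathbf t$, and the two projections $\mathbf f\wedge\mathbf f\to\mathbf f$ agree. The map $e$ induces a natural self-dual map $\mathsf{mix}:A\wedge B\to A\vee B$, compatible with symmetry, associativity and switch. By its construction, $\mathsf{mix}_{A,\mathbf t}=A\vee e$ and $\mathsf{mix}_{\mathbf f,A}=e\wedge A$.
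- **(F2)** Medial is compatible with both symmetries, and $\mathsf m\circ\mathsf{mix}_{A\wedge B,C\wedge D}=\mathsf{mix}_{A,C}\wedge\mathsf{mix}_{B,D}$.
- **(F3)** The projections $\pi_1,\pi_2$ of $A\wedge B$ are comonoid morphisms, and $(\pi_1\wedge\pi_2)\circ\Delta=1$. The coprojections and the maps $\nabla_A$ are monoid morphisms. Monoid morphisms are closed under $\wedge$ and $\vee$.

We also use *unit-free coherence* [BCST96]: two proofs of unit-free multiplicative linear logic with the same axiom links denote the same map in every \*-autonomous category.

**2.2. Definition.** An *equation* is a pair of derivations with the same premise and conclusion. Its *instances* are obtained by substituting formulae for the atoms and expanding (1). A *theory* $\mathcal E$ is a set of equations containing those of B4-categories. Its free category $\mathcal F_{\mathcal E}$ has formulae as objects. Its maps are derivations modulo functoriality, naturality of $\mathsf s$, $\mathsf m$ and the coherence isomorphisms, and the instances of $\mathcal E$.

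B4-categories need only finitely many equations, since a \*-autonomous category is a symmetric linearly distributive category with negation [CS97].

Equality in $\mathcal F_{\mathcal E}$ is generated by replacing a *block* of consecutive steps by another one. Either the two blocks form an instance of an equation in some context, or they express functoriality or naturality. In the second case blocks of at most two steps suffice. Since identity steps are allowed, we may assume that blocks are not empty.

**2.3. Definition.** The *flow* of a derivation is a directed graph whose vertices are the literal occurrences in all its formulae. Corresponding occurrences in consecutive formulae are joined by an edge, directed forwards for positive literals and backwards for negative ones. In $\Delta_u$ and $\nabla_u$, one occurrence corresponds to two. In addition, $\mathsf i$ joins each negative literal it creates to the dual one, and $\mathsf c$ joins each positive literal it removes to the dual one.

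The *sources* are the positive literals of the premise and the negative literals of the conclusion. The other literals of these two formulae are the *sinks*. Paths are directed and may repeat vertices.

**2.4. Definition.** An equation is *path-preserving* if, between any source and any sink, both sides have no path, or both have exactly one, or both have more than one. A theory is path-preserving if all its equations are.

This property passes to instances in any context, and it holds for functoriality and naturality. All axioms in Definition 2.1 are path-preserving except contractibility.

## 3. Some remarks on falsum and mix

In this section $\mathcal C=\mathcal F_{\mathcal E}$ for an arbitrary theory. Following [Str07], $\mathcal C$ is *graphical* if the functor that inverts all mix maps is faithful. This functor has a simple description.

Let $\mathcal K$ be the co-Kleisli category of the comonad $\mathbf f\wedge-$, so that $\mathcal K(A,B)=\mathcal C(\mathbf f\wedge A,B)$. Let $J:\mathcal C\to\mathcal K$ be precomposition with $e\wedge A$.

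**3.1. Proposition.** *The functor $J$ is the localisation of $\mathcal C$ at the mix maps, and $\mathcal K$ is compact closed.*

*Proof.* Let $\pi:\mathbf f\wedge\mathbf f\to\mathbf f$ be the common projection. Then $\pi\circ\Delta_{\mathbf f}=1$, and (F3) gives $\Delta_{\mathbf f}\circ\pi=(\pi\wedge\pi)\circ\Delta=1$. So the comonad is idempotent, and $J$ is the localisation at the maps $e\wedge A=\mathsf{mix}_{\mathbf f,A}$. As for any cocommutative comonoid, tensor and transposition pass to the co-Kleisli category. Hence $\mathcal K$ is \*-autonomous and $J$ preserves this structure.

In $\mathcal K$ the map $e$ is invertible, and hence so are $\mathsf{mix}_{A,\mathbf t}$ and $\mathsf{mix}_{\mathbf t,D}$. By (F2) for $\mathsf m_{A,\mathbf t,\mathbf t,D}$, every $\mathsf{mix}_{A,D}$ has a left inverse. By self-duality it also has a right inverse. By (F1), mix now identifies the two monoidal structures and turns switch into associativity. ∎

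Under this identification, medial becomes a permutation by (F2). The comonoid on a formula becomes the tensor product of the comonoids on its literals by (1). We can therefore calculate in $\mathcal K$ with string diagrams [KL80, Sel11]. The diagram of $Jp$ is the flow of $p$, with each vertex read as an iterated $\nabla$ followed by an iterated $\Delta$.

For $p:A\to G$ and $r:\mathbf f\to G$ put
$$p+r=\nabla_G\circ(p\vee r):A\to G.$$
This makes $\mathcal C(\mathbf f,G)=\mathcal K(\mathbf t,G)$ a commutative monoid acting on $\mathcal C(A,G)$. By the dual of (F1), the maps $\mathbf t\vee e$ and $e\vee\mathbf t$ from $\mathbf t$ to $\mathbf t\vee\mathbf t$ agree. Hence for proofs $p,q:\mathbf t\to G$ we have

$$p+Jq=q+Jp.\tag{4}$$

**3.2. Definition.** Let $G\{\ \}$ be a context. The *action* of $h:A\wedge N\to B$ at the hole is the map $G\{A\}\wedge N\to G\{A\wedge N\}\to G\{B\}$, where $N$ is moved inwards by switches. Dually, the *coaction* of $h:A\to B\vee N$ is the map $G\{A\}\to G\{B\vee N\}\to G\{B\}\vee N$.

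**3.3. Lemma.** *An action or coaction at an occurrence commutes with every map applied at a disjoint occurrence. It also commutes with every switch, medial or coherence isomorphism for which the occurrence lies within the instance of a variable of the rule. An action with $N=\mathbf t$, or a coaction with $N=\mathbf f$, is simply $G\{h\}$.*

*Proof.* The first claim is naturality, and the last is the unit law for switch. For the second, naturality reduces us to the case where $h$ is an identity, the rule is applied to the whole formula, and the occurrence is the instance of a variable. For medial this is (2) together with the symmetries. For the other rules it is unit-free coherence or a unit law. Coactions are dual. ∎

Call $N$ *inert* if $J:\mathcal C(X,N)\to\mathcal K(X,N)$ is bijective for all $X$. Equations between maps into an inert formula, or out of the negation of one, can be checked with string diagrams. Write $WA=\mathbf t\vee A$, and define

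$$\eta_A:\ \mathbf t\xrightarrow{\mathsf i}(\mathbf t\wedge\bar A)\vee(A\wedge\mathbf t)\xrightarrow{\mathsf m}WA\wedge W\bar A.$$

**3.4. Lemma.** *The formula $\mathbf t$ and all conjunctions of formulae $WA$ are inert.*

*Proof.* We have $\mathcal C(X,WA)\cong\mathcal C(\mathbf f\wedge X,A)$, and under this bijection $J$ is precomposition with the isomorphism $\pi\wedge X$. So $WA$ is inert, and so is $\mathbf t\cong W\mathbf f$.

In $\mathcal K$ we have $WA\cong A$, and $J\eta_A$ is the unit of the duality between $A$ and $\bar A$. The counit lifts to a map $W\bar A\wedge WA\to\mathbf t$ of $\mathcal C$. The triangle identities have inert targets, so they hold in $\mathcal C$. Therefore $\mathcal C(X,WA\wedge N)\cong\mathcal C(W\bar A\wedge X,N)$, compatibly with $J$. Thus $WA\wedge N$ is inert whenever $N$ is. ∎

A *link* in $G$ is a pair $l$ of occurrences of $a$ and $\bar a$. Let $r_l:\mathbf f\to G$ be the map whose diagram joins these two occurrences and has $\amalg$ at all other literals. Put $L_l=1_G+r_l$, so that $L_l\circ p=p+r_l$. Let $d_A:A\wedge WA\to A\vee A\to A$ be switch followed by $\nabla_A$.

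**3.5. Lemma.** *The map $L_l$ is $G\wedge\eta_a$ followed by the actions of $d_a$ and $d_{\bar a}$ at the two ends of $l$.*

*Proof.* For $r:\mathbf f\to G$ let $r'=\mathbf t\vee r:\mathbf t\to WG$. Then $1_G+r=d_G\circ(G\wedge r')$.

Let $N_G$ be the conjunction of the $Wu$ over all literal occurrences $u$ in $G$. The inert formulae $N_G$ and $WG$ are canonically isomorphic in $\mathcal K$, hence in $\mathcal C$. We claim that under this isomorphism $d_G$ is the composite of the actions of all the $d_u$. We use induction on $G$. For a literal there is nothing to prove, and for a constant the claim can be checked in $\mathcal K$.

Let $G=A\wedge B$. Then $\nabla_G=(\nabla_A\wedge\nabla_B)\circ\mathsf m$. The switch in $d_G$ consists of two actions that put $A$ and $B$ at the two units of $(\mathbf t\wedge\mathbf t)\vee(A\wedge B)$. By Lemma 3.3 we can apply $\mathsf m$ first. It then becomes $\mathsf m_{\mathbf t,\mathbf t,A,B}:WG\to WA\wedge WB$, which is the canonical isomorphism. What follows it is $d_A\wedge d_B$.

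Let $G=A\vee B$. The canonical isomorphism $WA\wedge WB\to(\mathbf t\wedge\mathbf t)\vee A\vee B$ consists of two switches. Hence both $d_G$ and the composite of the actions of $d_A,d_B$ are $\nabla_A\vee\nabla_B$ preceded by a map
$$(A\vee B)\wedge WA\wedge WB\to(A\wedge\mathbf t)\vee A\vee(B\wedge\mathbf t)\vee B$$
made of switches. These two maps treat the units as variables, so they agree by unit-free coherence. This proves the claim.

Finally, $r_l'$ corresponds to the conjunction of $\eta_a$ with the maps $\amalg_u'$ for the other occurrences, and $d_u\circ(u\wedge\amalg'_u)=1_u$. ∎

By Lemma 3.3, $L_l$ commutes with switch, medial and the coherence isomorphisms, provided we follow the link through the rule. It also commutes with maps applied elsewhere, and it can be computed inside any subformula containing $l$.

## 4. Counting paths

Throughout this section $\mathcal E$ is a finite path-preserving theory. Choose $k\ge2$ such that neither side of any of its equations contains more than $k$ medials.

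Two proper 4-colourings of a graph are in the same *class* if one can be turned into the other by recolouring one vertex at a time, always keeping the colouring proper. Deciding this is PSPACE-complete [BC09]. We will represent colourings by proofs, and show that the equations of $\mathcal E$ preserve their classes.

### From colourings to proofs

Fix a graph without isolated vertices and orient its edges. A *track* is a pair $\ell=(uv,\gamma)$ of an edge and a colour. We say that it is *at* $(u,\gamma)$ and at $(v,\gamma)$. Let $N$ be the number of tracks, and put $n=4N+2k+2$.

Each track has its own atoms $x_0,\dots,x_n$, $y_1,\dots,y_n$ and $z_1,\dots,z_n$, and three formulae

$$\Lambda_\ell=\bigvee_{i=1}^n\big((x_{i-1}\vee z_i)\wedge(\bar x_i\vee\bar y_i)\big),\qquad D_{u,\ell}=\bar x_0\vee\bigwedge_{i=1}^n y_i,\qquad D_{v,\ell}=x_n\vee\bigwedge_{i=1}^n\bar z_i.$$

The *support* of $D_{u,\ell}$ is $\{x_0,\dots,x_{n-1},y_1,\dots,y_n\}$, and that of $D_{v,\ell}$ is $\{x_1,\dots,x_n,z_1,\dots,z_n\}$.

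For any vertex $v$ and colour $\gamma$, let $O_{v,\gamma}$ be the conjunction of the $D_{v,\ell}$ over the tracks at $(v,\gamma)$, and let $S_{v,\gamma}$ be the union of their supports. Put

$$G=\bigvee_\ell\Lambda_\ell\ \vee\ \bigwedge_v\bigvee_\gamma O_{v,\gamma}.$$

Every atom $a$ of $G$ occurs once positively and once negatively. We write $r_a$ and $L_a$ for the maps belonging to this link.

Let $\Lambda_{v,\gamma}$ be the disjunction of the $\Lambda_\ell$ at $(v,\gamma)$, with all literals outside $S_{v,\gamma}$ deleted. Then $\Lambda_{v,\gamma}\vee O_{v,\gamma}$ has a proof $g_{v,\gamma}$ in multiplicative linear logic. For each track one chains the implications $x_{i-1}\to x_i\wedge y_i$, or the implications $x_{i-1}\vee z_i\to x_i$, and then one combines the tracks by switches.

For a proper colouring $\varphi$, define $q_\varphi:\mathbf t\to G$ as follows. Take the conjunction of the $g_{v,\varphi(v)}$, apply the switches
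$$\bigwedge_v(A_v\vee B_v)\to\bigvee_vA_v\vee\bigwedge_vB_v,$$
and add the missing disjuncts by $\amalg$. This is possible because no track is used twice. With $S_\varphi=\bigcup_vS_{v,\varphi(v)}$, put

$$p_\varphi=q_\varphi+\sum_{a\notin S_\varphi}r_a.$$

We write $p_\varphi$ as a derivation by means of Lemma 3.5. It can be computed in polynomial time, and $Jp_\varphi=\sum_ar_a$ does not depend on $\varphi$.

**4.1. Lemma.** *If $\varphi$ and $\psi$ are in the same class, then $p_\varphi=p_\psi$ in $\mathcal F_{\mathcal E}$.*

*Proof.* We may assume that they differ only at $v$, with colours $\gamma$ and $\delta$. Let
$$U=(\Lambda_{v,\gamma}\vee\Lambda_{v,\delta})\vee(O_{v,\gamma}\vee O_{v,\delta}),$$
and let $g,g':\mathbf t\to U$ be $g_{v,\gamma}$ and $g_{v,\delta}$ followed by coprojections. No other vertex uses a track at $(v,\gamma)$ or $(v,\delta)$. So the construction of $q_\varphi$, with $U$ as the conjunct for $v$, gives a map $h:U\to G$. By naturality and (F3), $hg=q_\varphi$ and $hg'=q_\psi$.

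Equation (4) says that
$$g+\sum_{a\in S_{v,\delta}}r_a=g'+\sum_{a\in S_{v,\gamma}}r_a.$$
The map $h$ applies $\mathsf i$ and $\amalg$ only away from the literals of $U$, so it commutes with their maps $L_a$. Hence the same equation holds for $q_\varphi$ and $q_\psi$. Now add the $r_a$ for $a\notin S_\varphi\cup S_\psi$. ∎

### From proofs to colourings

Call a proof of $G$ *thin* if, for every atom $a$ of $G$, its flow has exactly one path from the source $\bar a$ to the sink $a$. We call this path the *wire* of $a$. It repeats no vertex, and no path leaves it and later returns to it. The proofs $p_\varphi$ are thin.

We want to determine which wires a thin proof really uses.

**4.2. Definition.** A *state* of a thin proof declares some atoms of $G$ *intact*, and chooses for each other atom of $G$ a segment $[b,b']$ of its wire, possibly a single vertex. It gives every vertex of the flow a *level*:

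- On intact wires and on segments, the level is $\frac12$.
- On the other wires, it is $1$ before the segment and $0$ after it.
- Off the wires, it is $1$ if the vertex is reachable from a source, and $0$ otherwise.

The *value* of a positive literal is its level, and that of a negative literal is one minus its level. Subformulae are evaluated by minimum and maximum, with $\mathbf t=1$ and $\mathbf f=0$. An occurrence is *live* if it and all subformulae containing it have value $\frac12$. Otherwise it is *masked*. We require the ends of all segments to be masked.

We write $Z$ for the set of vertices that lie on intact wires or strictly inside segments.

In the *initial* state all atoms are intact. A *refinement step* picks two masked vertices $b\le b'$ on an intact wire or on a segment, and makes $[b,b']$ the new segment of that atom. It must change the state. Such a step changes no value $0$ or $1$, so masked vertices stay masked.

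Refinement terminates. In a *final* state, which admits no further step, all segments are single vertices and all of $Z$ is live.

**4.3. Observation.** Consider a block such that no end of a segment lies strictly between its first and last formula. Reset the ends of segments to value $0$ in the first formula and to value $1$ in the last. Since they are masked, this affects neither the values of these two formulae nor their live occurrences. Afterwards, levels never decrease along an edge of the block, and the vertices of level $\frac12$ in the block are exactly those in $Z$.

The *list* of a vertex $v$ in a state is the set of colours $\gamma$ for which all of $S_{v,\gamma}$ is intact. Refinement can only shrink the lists.

**4.4. Lemma.** *In a final state, no list is empty.*

*Proof.* Assign a Boolean value to each intact atom, and use it as the level along its whole wire. Each formula of the proof then has a truth value, which does not depend on the ends of the segments. Every rule preserves truth if levels do not decrease along its edges. By Observation 4.3, applied to single steps, $G$ is true. So $G$ remains a tautology when both literals of every non-intact atom are made false.

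Let $\ell=(uv,\gamma)$, and suppose that some $y_j$ or $x_j$ in the support of $D_{u,\ell}$ is not intact. Then $\Lambda_\ell$ and $D_{u,\ell}$ can be falsified together. Make all $z_i$ false. In the first case make all $x_i,y_i$ true. In the second case make them true for $i\le j$ and false for $i>j$. The same holds for $D_{v,\ell}$, by the symmetry $x_i\leftrightarrow\bar x_{n-i}$, $y_i\leftrightarrow\bar z_{n+1-i}$.

If some vertex has an empty list, do this on one suitable track at that vertex for each colour. Make the atoms of all other tracks false. This falsifies $G$, a contradiction. ∎

A state is *conflict-free* if no track has both supports intact. Adjacent vertices then have disjoint lists. If no list is empty, every choice from the lists is a proper colouring, and all these colourings are in one class. We call it the class of the state.

A step *respects* a set $Y$ of vertices if every occurrence from $Y$ in its two formulae is joined, by an edge of this step, to exactly one other. A union of wires is respected by all steps.

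A medial step $(A\wedge B)\vee(C\wedge D)\to(A\vee C)\wedge(B\vee D)$ is *full* if it respects $Z$ and all of $A,B,C,D$ meet $Z$. It is *bad* if it does not respect $Z$, or if it is not full although both $A,D$ or both $B,C$ meet $Z$.

**4.5. Lemma.** *Consider a state of a thin proof.*

(i) *A medial step is not bad if it respects $Z$ and all occurrences from $Z$ in its two formulae are live.*

(ii) *Suppose that at most one segment has more than one vertex, that all intact literals of $G$ are live, and that at most $k$ medials are bad. Then the state is conflict-free.*

*Proof.* (i) By symmetry, suppose that $A$ and $D$ meet $Z$ and $B$ does not. Apply Observation 4.3. Then $B$ has value $0$ or $1$ in each formula. It has value $1$ in the premise, where $A\wedge B$ is live. It has value $0$ in the conclusion, where $B\vee D$ is live. But the values of its literals cannot decrease from premise to conclusion.

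(ii) For a set $Y$ of vertices and a formula $X$ of the proof, consider the connectives of $X$ both of whose arguments meet $Y$. Let $w_Y(X)$ be the number of disjunctions among them minus the number of conjunctions. A step that respects $Y$ changes $w_Y$ as follows.

- Coherence isomorphisms and the rules $\Delta_u,\Pi_u,\nabla_u,\amalg_u$ leave it unchanged.
- A switch adds $2$ if exactly $A$ and $C$ meet $Y$, and otherwise nothing.
- If the active part of an identity or cut meets $Y$, it contributes a change of $+1$. The context contributes at least $-1$.
- A medial adds $2$ if all of $A,B,C,D$ meet $Y$. It subtracts $2$ if exactly $A,D$ or exactly $B,C$ meet $Y$. Otherwise it changes nothing.

Let $F$ be the number of full medials. For every union $Y$ of intact wires we obtain
$$w_Y(G)\ge-2F-2k.$$
A step can fail to respect $Z$ only at the first or last edge of the one long segment. Omitting the offending occurrence for that step changes $w_Z$ by at most $1$, and this happens at most twice. So $w_Z(G)\ge2F-2k-2$, and hence

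$$w_Y(G)+w_Z(G)\ge-4k-2.\tag{5}$$

We now bound $w_Z(G)$. The occurrences from $Z$ in $G$ are its intact literals, and no subformula of $G$ has value $1$. If one argument of a conjunction contains an intact literal, then the other argument is live, and so contains one too. In particular, on each track either all $y_i$ are intact or none is, and likewise for the $z_i$.

Let $\varepsilon\le2$ be the number of these two families that are intact on the track $\ell=(uv,\gamma)$. A disjunct of $\Lambda_\ell$ that meets $Z$ has at most $2+\varepsilon$ intact literals, with at least one on each side of its conjunction. Its weight is at most $\varepsilon-1$, so $w_Z(\Lambda_\ell)\le n\varepsilon$. Also $w_Z(D_{u,\ell})+w_Z(D_{v,\ell})\le\varepsilon(2-n)$. Each track therefore contributes at most $4$. Fewer than $3N$ connectives remain, so $w_Z(G)\le7N$.

Suppose that some track has both supports intact, and let $Y$ consist of the wires of its $y_i$ and $z_i$. Then $\Lambda_\ell$ has weight $-1$, and $D_{u,\ell}$ and $D_{v,\ell}$ have weight $1-n$ each. They are joined by one conjunction and one disjunction, so $w_Y(G)=1-2n$. Now (5) gives $2n\le7N+4k+3$, contrary to the choice of $n$. ∎

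By Lemmas 4.4 and 4.5, every final state has a class. Refinement need not be confluent, because a wire can be broken in different places. Longer segments allow us to pass from one such place to the next.

**4.6. Lemma.** *All final states reachable from a given state have the same class.*

*Proof.* We use induction along refinement. Let $M$ be a state that is not final. Each of its successors determines a class, and two successors with a common refinement determine the same one.

Steps on different wires commute. If at least two wires admit a step, it follows that all successors determine the same class.

So suppose that only one wire admits a step. Let $b_1<\dots<b_r$ be the masked vertices of its segment, or of the whole wire if it is intact. Every successor can be refined to some $[b_i,b_i]$. Both $[b_i,b_i]$ and $[b_{i+1},b_{i+1}]$ refine $[b_i,b_{i+1}]$. This proves the claim unless $[b_i,b_{i+1}]$ is already the segment of $M$.

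In that case all other segments are single vertices and all of $Z$ is live. By Lemma 4.5(i), at most two medials are bad, so $M$ is conflict-free by (ii). Every final refinement of $M$ then has the class of $M$. ∎

We define the *class of a thin proof* by applying Lemma 4.6 to its initial state.

**4.7. Proposition.** *If $p$ is thin and $p=p'$ in $\mathcal F_{\mathcal E}$, then $p'$ is thin and has the same class as $p$.*

*Proof.* We may assume that $p'$ arises by replacing one block. Call a vertex *outer* unless it lies strictly between the first and last formula of this block. The replacement preserves the numbers of paths between outer vertices, counted as none, one or many. So $p'$ is thin, the same outer vertices are reachable from the sources, and each wire visits the same outer vertices in the same order.

Start from the initial state. As long as an intact wire has a masked outer vertex, make this vertex its segment. These are refinement steps for both $p$ and $p'$. They lead to states with the same lists, in which all outer vertices of $Z$ are live.

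It suffices to show that the state reached in $p$ is conflict-free. By Lemma 4.5, it suffices to show that at most $k$ medials in the block are bad. This is clear for blocks of at most two steps.

Otherwise, the block is an instance of one side $\sigma$ of an equation. At most $k$ of its medials come from medials of $\sigma$. The others come from expanding $\Delta_A$ or $\nabla_A$, where $A$ is substituted for a literal of $\sigma$. Their number is unbounded, but we show that none is bad.

Apply Observation 4.3 to the block. Let $A$ be substituted for an atom of $\sigma$. Each occurrence $o$ of this atom in the flow of $\sigma$ gives a copy of $A$ or $\bar A$. For a subformula $B$ of $A$, let $B[o]$ be the value of $B$ in this copy, or one minus the value of $\bar B$, respectively. Then $B[o]$ does not decrease along the flow of $\sigma$. We claim that

$$B[o]=\tfrac12\quad\text{if and only if the copy of $B$ at $o$ meets $Z$.}\tag{6}$$

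A value $\frac12$ requires a literal of level $\frac12$, which is in $Z$. Conversely, take a vertex of $Z$ in this copy and follow its wire in both directions to the boundary of the block. This gives a path in the flow of $\sigma$ from some $o_0$ through $o$ to some $o_1$. The copies of $B$ at $o_0$ and $o_1$ contain outer vertices of $Z$, which are live. Hence $\frac12=B[o_0]\le B[o]\le B[o_1]=\frac12$, proving (6).

Now consider a step $\Delta_A$ from the copy $o$ to copies $o',o''$. The case of $\Delta_{\bar A}$ is the same with $A$ and $\bar A$ exchanged. Each medial of the expansion belongs to a subformula $P\vee R$ of $A$ and has the form
$$(P'\wedge P'')\vee(R'\wedge R'')\to(P'\vee R')\wedge(P''\vee R'').$$
By symmetry, suppose that $P'$ and $R''$ meet $Z$. Their wires pass through $P$ at $o$ and $o'$, and through $R$ at $o$ and $o''$. By (6),
$$\tfrac12=R[o]\le R[o']\le(P\vee R)[o']=\tfrac12.$$
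So the copy of $R$ at $o'$ meets a wire of $Z$, and this wire passes through $R'$. In the same way $P''$ meets $Z$, so the medial is full.

For $\nabla_A$ the medials belong to subformulae $P\wedge R$, and the same argument applies with $\frac12=(P\wedge R)[o']\le R[o']\le R[o]=\frac12$. ∎

**4.8. Theorem.** *Let $\mathcal E$ be a finite path-preserving theory. Then $\mathcal F_{\mathcal E}$ is not graphical. Equality in $\mathcal F_{\mathcal E}$ is PSPACE-hard, even for pairs of proofs that become equal when mix is inverted.*

*Proof.* In $p_\varphi$, the wire of an atom $a\notin S_\varphi$ passes through $\mathbf t\vee a$, where it is masked. So in a final state only atoms of $S_\varphi$ are intact. The list of $v$ then contains no colour other than $\varphi(v)$, since the atoms $y_i$ or $z_i$ belonging to its other colours are not in $S_\varphi$. Hence the class of $p_\varphi$ is the class of $\varphi$.

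By Lemma 4.1 and Proposition 4.7, $p_\varphi=p_\psi$ if and only if $\varphi$ and $\psi$ are in the same class. This is the required reduction. Finally, $Jp_\varphi=Jp_\psi$ always holds, while two different proper 4-colourings of $K_4$ are never in the same class. So $J$ is not faithful. ∎

In particular, unless $\mathrm{NP}=\mathrm{PSPACE}$, no polynomial-time translation of derivations into finite graphs of any kind represents equality in such a theory by isomorphism.

## 5. Beyond path counting: proof nets

**5.1. Definition.** A *prenet* on $G$ is a finite directed multigraph whose vertices are the literal occurrences of $G$ and some *anchors* labelled by atoms. Edges join vertices with the same atom. Negative literals have no incoming edges, and positive literals have no outgoing edges. There are three reductions:

- **(R1)** Delete a loop.
- **(R2)** If an edge is the only outgoing edge, or the only incoming edge, of an anchor and is not a loop, contract the anchor into the other end of this edge.
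- **(R3)** Delete an anchor that has no incoming or no outgoing edge, together with its edges.

A prenet is *correct* if, however one argument of each conjunction is removed from $G$, there remains either a $\mathbf t$ or a pair of literals joined by a path.

Reductions preserve reachability between literals, so they preserve and reflect correctness. They terminate, and they are locally confluent up to renaming anchors. Indeed, two reductions commute or give the same graph, with two exceptions. If contracting one edge turns the other into a loop, the results are joined by (R1). If an anchor deleted by (R3) is the other end of an edge contracted by (R2), they are joined by (R3). So normal forms are unique, with or without (R3).

Prenets on $\bar A\vee B$ are composed by gluing, with the literals of the cut formula becoming anchors. Modulo (R1) and (R2) they form a compact closed category. Here (R2) gives the monoid and comonoid laws, and (R1) gives contractibility. Adding (R3) gives weak flatness. Thus the flow of a derivation, read as a prenet, is an invariant of the corresponding free category.

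Let $\mathbf{Net}$ consist of the correct prenets modulo (R1) and (R2). Let $\mathbf{ENet}$ consist of the correct prenets modulo all three reductions. The normal forms in $\mathbf{ENet}$ are the extended proof nets of [Str07, §9], with the obligatory links on $\mathbf t$ omitted.

From now on we work in a theory containing contractibility. A derivation is *linear* if it uses only coherence isomorphisms, $\mathsf s$, $\mathsf m$, atomic identities $\mathsf i_a$, and $\Delta,\Pi,\nabla,\amalg$ on constants. For a formula $T=(a\vee\dots\vee a)\wedge(\bar a\vee\dots\vee\bar a)$, put
$$\chi_T=\mathsf c_a\circ(\nabla\wedge\nabla):T\to\mathbf f.$$
Here $\nabla$ is iterated, and it means $\amalg$ on the empty disjunction $\mathbf f$.

**5.2. Lemma.** *For every link $l$ in $T$ we have $\chi_T\circ L_l=\chi_T$.*

*Proof.* First let $T=a\wedge\bar a$. The switches in (3) are the actions that put $a$ and $\bar a$ at the two units of $(\mathbf t\wedge\bar a)\vee(a\wedge\mathbf t)$. Moreover $\nabla_T=(\nabla_a\wedge\nabla_{\bar a})\circ\mathsf m$. By Lemma 3.3 we can apply the medial before the actions. Then (3) becomes $\eta_a$ followed by $d_a\wedge d_{\bar a}$ and $\mathsf c_a$. By Lemma 3.5, contractibility says exactly that $\mathsf c_a\circ L_l=\mathsf c_a$.

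In general, $g=\nabla\wedge\nabla$ is a monoid morphism by (F3). So $g\circ L_l=g+g\circ r_l=L_{l'}\circ g$, where $l'$ is the link of $a\wedge\bar a$. ∎

A *linking* on $G$ is a partition of its literal occurrences into links. It is *valid* if $G$ becomes a tautology when each link is given its own atom. A linear derivation $\rho:G\to H$ carries a valid linking $\lambda$ to a valid linking $\rho\lambda$, with one new link for each identity step.

We now show that every valid linking has a canonical proof, whether or not it has a linear one.

**5.3. Proposition.** *To every valid linking $\lambda$ on $G$ one can assign a map $[\lambda]:\mathbf t\to G$ such that:*

(i) *the flow of $[\lambda]$ reduces by* (R1) *and* (R2) *to one edge for each link;*

(ii) *$\rho\circ[\lambda]=[\rho\lambda]$ for every linear $\rho$;*

(iii) *the empty linking on $\mathbf t$ is assigned $1_{\mathbf t}$.*

*Proof.* For a literal $u$, let $h_u:u\to u\wedge(\bar u\vee u)\to u\vee(u\wedge\bar u)$ be identity followed by switch. It moves the old occurrence of $u$ into the conjunction. For a link $l$ in $G$, define
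$$\Theta_l:\ G\longrightarrow G\vee(a\wedge\bar a)\vee(a\wedge\bar a)\xrightarrow{G\vee(\mathsf c_a\circ\nabla)}G,$$
where the first map consists of the coactions of $h_a$ and $h_{\bar a}$ at the ends of $l$. This map has three properties.

(a) It commutes with linear derivations, and with $\Theta_{l'}$ and $L_{l'}$ for every disjoint link $l'$. It can be computed in any subformula containing $l$. This follows from Lemmas 3.3 and 3.5.

(b) $\Theta_l\circ\mathsf i_a=\mathsf i_a$. By unit-free coherence, the transpose of the left side is (3).

(c) $\Theta_l\circ L_l=\Theta_l$. The two coactions and the medial in $\nabla_{a\wedge\bar a}$ form a linear derivation. It carries $l$ to a link in $T=(a\vee a)\wedge(\bar a\vee\bar a)$, and it is followed by $G\vee\chi_T$. So we can move $L_l$ through it and apply Lemma 5.2.

Let $\Theta_\lambda$ be the composite of the $\Theta_l$ for $l\in\lambda$. Call a proof $p$ of $G$ *supported* by $\lambda$ if $Jp$ is a sum of maps $r_l$ with $l\in\lambda$, repetitions allowed.

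Supported proofs exist. Give each link its own atom, take a cut-free sequent proof of the resulting tautology, and translate it into a derivation [BT01]. The translation uses no cut, and no $\Delta$ or $\Pi$ on literals. Then rename the atoms back. By (R2), the flow reduces to a prenet without anchors whose edges all lie along links of $\lambda$.

If $p$ and $q$ are both supported, then (a), (c) and (4) give
$$\Theta_\lambda\circ p=\Theta_\lambda\circ(p+Jq)=\Theta_\lambda\circ(q+Jp)=\Theta_\lambda\circ q.$$
We define $[\lambda]$ to be this common value.

For the proof $p$ just constructed, the flow of $\Theta_\lambda\circ p$ reduces to one anchor per link. This anchor has one edge from the negative literal, one edge to the positive literal, and some loops. This gives (i).

For (ii), let $\rho$ be a single step and let $p$ be supported by $\lambda$. Then $\rho\circ p$ is supported by $\rho\lambda$. Furthermore $\rho\circ\Theta_\lambda=\Theta_{\rho\lambda}\circ\rho$ by (a), together with (b) if $\rho$ creates a link. For (iii), take $p=1_{\mathbf t}$. ∎

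We next encode a prenet $\Gamma$ on $G$ as a linking. Replace each literal of $G$ by a disjunction of copies of itself, one for each incident edge. For each anchor $v$ with label $a$, add an outer disjunct
$$T_v=\Big(\bigvee_{\text{edges into }v}a\Big)\wedge\Big(\bigvee_{\text{edges out of }v}\bar a\Big).$$
Call the result $G_\Gamma$. The edges of $\Gamma$ form a linking $\lambda_\Gamma$ on it. Let $\chi_\Gamma:G_\Gamma\to G$ apply the iterated $\nabla$ at each literal of $G$ and $\chi_{T_v}$ at each anchor.

The linking $\lambda_\Gamma$ is valid if and only if $\Gamma$ is correct. Indeed, an assignment to the edges falsifies all $T_v$ exactly when truth propagates along paths. It falsifies the rest of $G_\Gamma$ exactly when, for some way of pruning the conjunctions of $G$, no $\mathbf t$ remains, the edges at the remaining negative literals are true, and the edges at the remaining positive literals are false. For a pruning without $\mathbf t$, such an assignment exists exactly when no path joins two remaining literals.

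For a correct prenet we put
$$\langle\Gamma\rangle=\chi_\Gamma\circ[\lambda_\Gamma].$$
By Proposition 5.3(ii) and the monoid laws, this does not depend on the order or bracketing of the disjunctions. By (i), its flow reduces to $\Gamma$.

**5.4. Lemma.** *Every proof of $G$ equals $\langle\Gamma\rangle$ for some correct prenet $\Gamma$.*

*Proof.* Express $\Delta_u$ and $\Pi_u$ on literals as the duals of $\nabla_{\bar u}$ and $\amalg_{\bar u}$, using identities, switches and cuts. Reduce identities and cuts to atomic form by switches.

A cut in a context equals the coaction of $a\wedge\bar a\cong\mathbf f\vee(a\wedge\bar a)$, followed by a cut on the new outer disjunct. We postpone all these cuts to the end. Next, permute every $\nabla_u$ and $\amalg_u$ on a literal past the later linear steps, by functoriality or naturality. This replaces $u$ by $u\vee u$ or $\mathbf f$ in those steps, which remain linear.

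We now have a linear proof $\rho$, followed by contractions and weakenings on literals, followed by outer cuts. By the monoid laws this is $\chi_\Gamma\circ\rho$, where $\Gamma$ has an anchor for each cut and an edge for each link of $\rho$. The linking $\lambda_\Gamma$ is valid, and $\rho=[\lambda_\Gamma]$ by Proposition 5.3(ii) and (iii). ∎

**5.5. Lemma.** *If a correct prenet $\Gamma$ reduces to $\Gamma'$ by* (R1) *or* (R2), *then $\langle\Gamma\rangle=\langle\Gamma'\rangle$. In a weakly flat theory the same holds for* (R3).

*Proof.* By Proposition 5.3(ii), it suffices to find a linear $\rho:G_{\Gamma'}\to G_\Gamma$ such that $\rho\lambda_{\Gamma'}=\lambda_\Gamma$ and $\chi_\Gamma\circ\rho=\chi_{\Gamma'}$.

For (R1), let $A\wedge B$ be the formula of the anchor without the loop. Let $\rho$ apply $\eta_a$ and two switches:
$$A\wedge B\to A\wedge B\wedge Wa\wedge W\bar a\to(A\vee a)\wedge(B\vee\bar a).$$
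By Lemma 3.5, following this by $\chi$ gives $\mathsf c_a\circ L_l\circ(\nabla\wedge\nabla)$, where $l$ is the link of $a\wedge\bar a$. Lemma 5.2 removes $L_l$.

For (R2), let $v\to u$ be the only outgoing edge of the anchor $v$. In $G_{\Gamma'}$, the edges that entered $v$ form a part $A$ of the disjunction of incoming edges at $u$. Let $\rho$ be the coaction of
$$A\to A\wedge(\bar a\vee a)\to a\vee(A\wedge\bar a).$$
By the triangle identity, applying $\chi$ to the new disjunct leaves the iterated $\nabla:A\to a$. The required equation follows from the monoid laws. For a single incoming edge, exchange $a$ and $\bar a$.

For (R3), suppose by symmetry that $v$ has $j\ge0$ incoming edges and no outgoing edge. By the case (R2), we may replace $\Gamma'$ by the prenet in which $v$ is split into $j$ anchors with one edge each. Let $\rho$ be
$$\bigvee_{i=1}^j(a\wedge\mathbf f)\to\Big(\bigvee_{i=1}^ja\Big)\wedge\mathbf f,$$
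made of medials, or $\Delta_{\mathbf f}$ if $j=0$. Its source is the negation of an inert formula. So the required equation can be checked in $\mathcal K$, where it follows from $\Pi_a$ being a monoid morphism. ∎

**5.6. Theorem.** *Taking flows is an isomorphism from the free contractible B4-category to $\mathbf{Net}$, and from the free weakly flat contractible B4-category to $\mathbf{ENet}$. Both categories are graphical and neither is idempotent. In both, equality of derivations is polynomial-time equivalent to graph isomorphism.*

*Proof.* By transposition it suffices to consider proofs. By Lemma 5.5, the map $\Gamma\mapsto\langle\Gamma\rangle$ is well defined on nets. By Lemma 5.4 it is surjective. Since the flow of $\langle\Gamma\rangle$ reduces to $\Gamma$, taking flows is its inverse. In particular, correct nets are closed under composition.

The derivations $p$ and $p\circ(e\wedge A)$ have the same net, so $J$ is faithful. The nets of $\mathsf i_a$ and $\mathsf i_a+J\mathsf i_a$ have one and two edges respectively, so idempotency fails.

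To decide equality, compute the flows, reduce them, and test for an isomorphism that fixes the literals and preserves labels. Every reduction shrinks the graph, so this is a polynomial-time reduction to graph isomorphism.

Conversely, take a simple graph without isolated vertices. Regard its vertices as anchors with the same label, and replace each edge by two edges in each direction. This gives a correct irreducible prenet $\Gamma$ on $\mathbf t$ that determines the graph. The formula $G_\Gamma=W(\bigvee_vT_v)$ has a linear proof of polynomial size with linking $\lambda_\Gamma$. Start with one $\eta_a$ per edge, and repeatedly apply the maps $WA\wedge WB\to W(A\vee B)$ and $WA\wedge WB\to W(A\wedge B)$, which consist of switches and $\nabla_{\mathbf t}$. Composing with $\chi_\Gamma$ gives a derivation whose net is $\Gamma$. ∎

## 6. More thoughts on coherence

The two theorems settle the question of [Str07] for every combination of its named axiom systems from B4 upwards.

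**6.1. Corollary.** *Let $\mathcal E$ consist of the axioms of B4- or B5-categories and any selection from weak flatness, flatness and contractibility. Then $\mathcal F_{\mathcal E}$ is graphical if and only if contractibility is selected.*

*Proof.* Without contractibility, Theorem 4.8 applies. With it, the B5-equations hold by Theorem 5.6, which therefore covers the cases without flatness.

The free flat contractible B5-category is idempotent [Str07, §8], that is, $p=p+Jp$ for all proofs $p$. If $Jp=Jq$, then (4) gives $p=p+Jq=q+Jp=q$. ∎

Contractibility has a cost for proof complexity. Every tautology has a correct prenet of linear size, with one anchor per atom, and by Theorem 5.6 its net comes from a derivation. Unless $\mathrm{NP}=\mathrm{coNP}$, the smallest derivation of a net is therefore not polynomially bounded in the size of the net.

Our results leave the theories below B4 untouched. They also give only a lower bound for the word problem of the free B4-category. We do not know whether that problem is decidable.
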